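\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\id{{\rm id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A short proof of the central limit theorem for an additive functional of two independent self-similar Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short and self-contained proof of the functional central limit theorem of Nualart and Xu for two independent self-similar Gaussian processes. It rests on one $L^2$ estimate and one pointwise limit, each of which involves a single process.
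\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Nualart and Xu \cite{nx3}. Throughout, $X=\{X_t,\,t\ge0\}$ is a centered Gaussian process in $\R^d$, self-similar of index $H\in(0,1)$ with $Hd<2$, whose components $X^1,\dots,X^d$ are independent and have the same law. We take two independent copies $X^{(1)},X^{(2)}$ of $X$ and put $Z(u,v)=X^{(1)}_u-X^{(2)}_v$.

A rectangle will always be a product of two bounded intervals of $[0,\infty)$. The intersection local time on a rectangle $E$ is
\begin{equation}\label{defI}
I(E)=\lim_{\delta\downarrow0}\int_E g_\delta(Z(u,v))\,du\,dv,\qquad g_\delta(x)=(2\pi\delta)^{-d/2}e^{-|x|^2/(2\delta)}.
\end{equation}
The limit exists in $L^2$ by Lemma \ref{fourier} below. Whenever the occupation measure of $Z$ on $E$ has a density which is continuous at $0$, $I(E)$ is the value of this density at $0$. We write $I(t_1,t_2)=I([0,t_1]\times[0,t_2])$.

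For an integrable function $f:\R^d\to\R$, the integral of $f(Z)$ over $[0,nt_1]\times[0,nt_2]$ behaves in law like $n^{2-Hd}I(t_1,t_2)\int f$. We are concerned with the next order, when $\int f=0$. The hypotheses are those of \cite{nx3}.

\smallskip\noindent
{\bf (H1)} {\it Nondeterminism.} For each $m\ge1$ there is $\kappa_m>0$ such that
\[
\Var\Big(\sum_{j=1}^m x_j(X^1_{t_j}-X^1_{t_{j-1}})\Big)\ge\kappa_m\sum_{j=1}^m x_j^2(t_j-t_{j-1})^{2H}
\]
for all $0=t_0<t_1<\dots<t_m$ and all real $x_1,\dots,x_m$.

\smallskip\noindent
{\bf (H2)} {\it Variance of short increments.} There is $\alpha_2>0$ such that $h^{-2H}\Var(X^1_{t+h}-X^1_t)\to\alpha_2$ as $h/t\downarrow0$.

\smallskip\noindent
{\bf (H3)} {\it Correlation of disjoint increments.} There is a function $\psi$ on $(1,\infty)$, tending to $0$ at infinity, with the following property. Let $0<t_1<t_2<t_3<t_4$. Suppose that one of the intervals $[t_1,t_2]$, $[t_3,t_4]$ is at least $\gamma$ times as long as the other, or that $[t_2,t_3]$ is at least $\gamma$ times as long as each of them. Then the correlation of $X^1_{t_2}-X^1_{t_1}$ and $X^1_{t_4}-X^1_{t_3}$ is at most $\psi(\gamma)$ in absolute value.

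\smallskip
Fractional, bifractional and subfractional Brownian motions are examples, see \cite{sxy}. Let $H_0^\beta$ be the space of real $f\in L^1(\R^d)$ with $\int|f(x)||x|^\beta dx<\infty$ and $\int f(x)\,dx=0$, and let $\widehat f(\xi)=\int f(x)e^{-\iota\xi\cdot x}dx$, where $\iota=\sqrt{-1}$.

\begin{theorem}[Nualart and Xu \cite{nx3}]\label{thm1}
Assume {\bf (H1)--(H3)}. Let $\frac2{d+2}<H<\frac2d$ and $f\in H_0^{\frac2H-d}$. Then, as $n\to\infty$,
\[
n^{\frac{Hd-2}2}\int_0^{nt_1}\!\!\int_0^{nt_2}f(X^{(1)}_u-X^{(2)}_v)\,dv\,du\ \overset{\mathcal L}{\longrightarrow}\ \sqrt{D_{f,H,d}}\;\Lambda(t_1,t_2)
\]
in $C([0,\infty)^2)$. Here, given $X^{(1)}$ and $X^{(2)}$, the field $\Lambda$ is centered Gaussian, the covariance of $\Lambda(t_1,t_2)$ and $\Lambda(s_1,s_2)$ being $I(t_1\wedge s_1,t_2\wedge s_2)$, and
\[
D_{f,H,d}=\bigg(2\Big(\frac2{\alpha_2}\Big)^{\frac1{2H}}\Gamma\Big(\frac{2H+1}{2H}\Big)\bigg)^2\frac1{(2\pi)^d}\int_{\R^d}|\widehat f(y)|^2|y|^{-\frac2H}\,dy .
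\]
\end{theorem}

The analogue for one fractional Brownian motion was proved in \cite{hnx,nx1}. Two fractional Brownian motions were treated in \cite{nx2}, at fixed times. The proof of Theorem \ref{thm1} in \cite{nx3} combines the chaining argument of \cite{nx1}, in which the factors $\widehat f$ in a moment are replaced one at a time, with the pairing technique of \cite{sxy}. It uses several truncations in time and frequency, and a subdivision of the rectangles followed by a study of parities. For a single process, Hong, Liu and Xu \cite{hlx} later refined the chaining argument, assuming strong local nondeterminism. Jaramillo, Nourdin, Nualart and Peccati \cite{jnnp} treated one real fractional Brownian motion by the Clark--Ocone formula; they use its Volterra representation, which is not among our hypotheses.

We also compute moments, but we need no chaining, truncation or subdivision. A mixed moment over arbitrary rectangles is a weighted integral of a product $\Phi_n\Psi_n$, with one kernel for each process. We prove a weighted $L^2$ estimate for such a kernel (Lemma \ref{L2}) and find its pointwise limit after a change of scale (Lemma \ref{limit}). The estimate gives tightness, disposes of the odd moments and makes the rescaled integrand uniformly integrable. Passing to the limit under the integral then produces Wick's formula.

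It costs almost nothing to carry a bounded test variable through this computation, as in R\'enyi's stable convergence \cite{renyi}. Doing so identifies the \emph{conditional} moments of the limit, so the only moment problem we meet is the Gaussian one. In \cite{nx3} the limit is identified instead by bounding the growth of the moments of $\Lambda$. That route calls for some control of $\kappa_m$ as $m\to\infty$, which {\bf (H1)} does not state and which we do not use.

Several ingredients come from the papers above. The Fourier formula for the moments, the separation of the two processes by the Cauchy--Schwarz inequality and the rescaling of every second time gap are in \cite{hnx,nx2}. The expansion of a product used in Lemma \ref{L2} occurs inside each step of the chaining argument of \cite{nx1}, and the weight $w$ and integrals of its powers appear in \cite{hlx}. Our observation is that a single such expansion already yields uniform integrability. That only matching pairs of times contribute was found in \cite{nx2,sxy}; here it follows by counting powers of $n$ at a fixed frequency.

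Section 2 introduces the kernels, Section 3 contains the two lemmas and the convergence of moments, and Section 4 concludes. We write $c$ for positive constants, not always the same, which depend neither on $n$ nor on the rectangles. We abbreviate
\[
\beta=\frac2H-d\in(0,2),\qquad\theta=\frac{2-Hd}2=\frac{H\beta}2,\qquad D=D_{f,H,d}.
\]

\section{Preliminaries}

We have $\Var(X^1_{t+h}-X^1_t)\le c\,h^{2H}$ for all $t,h\ge0$. This follows from {\bf (H2)} if $h/t$ is small, and from $\Var X^1_t=t^{2H}\Var X^1_1$ otherwise. So we may take $X$ continuous, with $X_0=0$. By continuity, {\bf (H3)} also holds for $0\le t_1<t_2\le t_3<t_4$. The next lemma is the only further use of {\bf (H2)} and {\bf (H3)}.

\begin{lemma}\label{incr}
For $t>0$, $s\ne0$ and large $n$, let $\zeta_n(t,s)=n^H(X^1_{t+s/n}-X^1_t)$. If $t'\ne t$ and $t_0\ge0$, then
\[
\Var\zeta_n(t,s)\to\alpha_2|s|^{2H},\qquad\Cov\big(\zeta_n(t,s),\zeta_n(t',s')\big)\to0,\qquad\Cov\big(\zeta_n(t,s),X^1_{t_0}\big)\to0 .
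\]
\end{lemma}

\begin{proof}
The first limit is {\bf (H2)}, and the second follows from the second case of {\bf (H3)}. For the third, let $[a_n,b_n]$ be the interval with endpoints $t$ and $t+s/n$. For large $n$, either $t_0\le a_n$ or $t_0\ge b_n$. If $t_0\le a_n$, regard $X^1_{t_0}$ as the increment over $[0,t_0]$. If $t_0\ge b_n$, split it into the increments over $[0,a_n]$, $[a_n,b_n]$ and $[b_n,t_0]$. The increment over $[a_n,b_n]$ tends to $0$ in $L^2$. Each of the other intervals is either a point or has length bounded away from $0$, and then the first case of {\bf (H3)} applies.
\end{proof}

For a rectangle $E$, set
\[
F_n(E)=n^{2-\theta}\int_E f(n^HZ(u,v))\,du\,dv,\qquad F_n(t_1,t_2)=F_n([0,t_1]\times[0,t_2]).
\]
By self-similarity, the field $F_n(t_1,t_2)$ has the same law as the left-hand side in Theorem \ref{thm1}.

Fix rectangles $E_j=A_j\times B_j$, $1\le j\le m$, which may overlap or coincide. Fix also two linear functionals $Y,Y'$ of a path $\omega$, each a finite sum $\sum_i b_i\cdot\omega(t_i)$ with $b_i\in\R^d$. Our test variable is
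\[
G=\exp\big(\iota Y(X^{(1)})-\iota Y'(X^{(2)})\big).
\]
For $\xi=(\xi_1,\dots,\xi_m)\in(\R^d)^m$, define
\[
\varphi_n(u,\xi)=\exp\Big(-\frac12\Var\Big(Y(X)+n^H\sum_{j=1}^m\xi_j\cdot X_{u_j}\Big)\Big),\qquad
\Phi_n(\xi)=n^m\int_{A_1\times\dots\times A_m}\varphi_n(u,\xi)\,du .
\]
Define $\Psi_n$ in the same way from $Y'$ and $B_1,\dots,B_m$. Whatever we prove for $\Phi_n$ also holds for $\Psi_n$.

For a permutation $\sigma$ of $\{1,\dots,m\}$, let $\Phi_n^\sigma$ be the part of $\Phi_n$ coming from $u_{\sigma(1)}<\dots<u_{\sigma(m)}$, so that $\Phi_n=\sum_\sigma\Phi_n^\sigma$. Put
\[
\eta^\sigma_j=\xi_{\sigma(j)}+\dots+\xi_{\sigma(m)},\qquad\rho_r(y)=r\wedge|y|^{-1/H}\quad(r>0,\ y\in\R^d).
\]
The map $\xi\mapsto\eta^\sigma$ preserves Lebesgue measure. Also $\rho_r(y)=r\rho_1(r^Hy)$, and $\rho_r\in L^2(\R^d)$ because $2/H=d+\beta$.

\begin{lemma}\label{bound}
If $A_1,\dots,A_m$ lie in an interval of length $\ell$, then
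\begin{equation}\label{ker}
\Phi_n^\sigma(\xi)\le c\prod_{j=1}^m\rho_{n\ell}(\eta^\sigma_j).
\end{equation}
In particular, $\Phi_n\in L^2(\R^{md})$.
\end{lemma}

\begin{proof}
Let $\Delta_j=u_{\sigma(j)}-u_{\sigma(j-1)}$, with $u_{\sigma(0)}=0$. We have $\sum_j\xi_j\cdot X_{u_j}=\sum_j\eta_j^\sigma\cdot(X_{u_{\sigma(j)}}-X_{u_{\sigma(j-1)}})$. Hence {\bf (H1)} and the inequality $\Var(U+V)\ge\frac12\Var V-\Var U$ give
\begin{equation}\label{gauss}
\varphi_n(u,\xi)\le c\exp\Big(-\frac{\kappa_m}4\sum_{j=1}^m|\eta_j^\sigma|^2(n\Delta_j)^{2H}\Big).
\end{equation}
Now integrate in the variables $n\Delta_j$, each of which stays in an interval of length $n\ell$.
\end{proof}

\begin{lemma}\label{fourier}
The fields $F_n$ are well defined and continuous, the limit \eqref{defI} exists in $L^k$ for every $k<\infty$, and
\begin{align}
\E\Big[G\prod_{j=1}^mF_n(E_j)\Big]&=\frac{n^{-m\theta}}{(2\pi)^{md}}\int_{\R^{md}}\Phi_n(\xi)\Psi_n(\xi)\prod_{j=1}^m\widehat f(\xi_j)\,d\xi,\label{momF}\\
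\E\Big[G\prod_{j=1}^mI(E_j)\Big]&=\frac1{(2\pi)^{md}}\int_{\R^{md}}\Phi_1(\xi)\Psi_1(\xi)\,d\xi.\label{momI}
\end{align}
\end{lemma}

\begin{proof}
By independence, $\E[G\exp(\iota n^H\sum_j\xi_j\cdot Z(u_j,v_j))]$ is the product of the integrands defining $\Phi_n$ and $\Psi_n$. It is positive, and it is integrable in $(u,v,\xi)$ because $\Phi_n,\Psi_n\in L^2$. Fourier inversion for almost every $(u,v)$ therefore gives, for any $f_1,\dots,f_m\in L^1(\R^d)$,
\[
\E\Big[G\prod_{j=1}^mn^2\int_{E_j}f_j(n^HZ(u,v))\,du\,dv\Big]=\frac1{(2\pi)^{md}}\int_{\R^{md}}\Phi_n\Psi_n\prod_{j=1}^m\widehat f_j(\xi_j)\,d\xi .
\]
To justify Fubini's theorem, first take $G=1$ and $|f_j|$ in place of $f_j$. This also shows that $f(n^HZ)$ is almost surely locally integrable, so $F_n$ is continuous. The choice $f_j=f$ gives \eqref{momF}.

Next take $n=1$ and $f_j=g_{\delta_j}$. By dominated convergence, the last display tends to the right-hand side of \eqref{momI} as $\delta_1,\dots,\delta_m\to0$. With $G=1$, this shows that $\int_Eg_\delta(Z)$ is Cauchy in $L^2$ and bounded in every $L^k$ as $\delta\to0$. It thus converges in every $L^k$, and \eqref{momI} follows.
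\end{proof}

\section{Estimates and convergence of moments}

When $m=2p$ is even, we will use the change of variables $\xi=\xi^n(x,y)$, with $x,y\in(\R^d)^p$, given by
\begin{equation}\label{cv}
\xi^n_{2k-1}=n^{-H}x_k-y_k,\qquad\xi^n_{2k}=y_k-n^{-H}x_{k+1}\qquad(1\le k\le p,\ \ x_{p+1}=0).
\end{equation}
Equivalently, $\eta^{\id}_{2k-1}=n^{-H}x_k$ and $\eta^{\id}_{2k}=y_k$. Thus $n^{-m\theta}d\xi=n^{-2p}\,dx\,dy$.

\subsection{A weighted $L^2$ estimate}

Let $\nu_n(d\xi)=n^{-m\theta}\prod_{j=1}^m|\widehat f(\xi_j)|\,d\xi$.

\begin{lemma}\label{L2}
Suppose that $A_1,\dots,A_m$ lie in an interval of length $\ell$.
\begin{itemize}
\item[(i)] We have $\int\Phi_n^2\,d\nu_n\le c\,\ell^{m\theta}$. If $m$ is odd, this integral tends to $0$.
\item[(ii)] If $m$ is even, there are numbers $\varepsilon_n\to0$ and an integrable, almost everywhere positive function $\Theta(x,y)$ such that, for all $n$ and all Borel sets $S$,
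\[
\int_{\xi^n(S)}(\Phi_n^{\id})^2\,d\nu_n\le\int_S\Theta\,dx\,dy+\varepsilon_n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $0<\beta<2$, we can fix $\lambda$ with $\beta/2<\lambda<\beta\wedge1$. The function $w(y)=1\wedge|y|^\lambda$ is subadditive, and
\[
|\widehat f(y)|\le\int_{\R^d}|f(x)|\,|e^{-\iota y\cdot x}-1|\,dx\le c\,w(y).
\]
As $\nu_n$ is symmetric in $\xi_1,\dots,\xi_m$, it suffices to consider $\Phi_n^{\id}$ in (i) as well. Write $r=n\ell$ and $\eta=\eta^{\id}$, so that $\xi_j=\eta_j-\eta_{j+1}$ with $\eta_{m+1}=0$. By \eqref{ker},
\begin{equation}\label{expand}
(\Phi_n^{\id})^2\,d\nu_n\le c\,n^{-m\theta}\prod_{j=1}^m\big(w(\eta_j)+w(\eta_{j+1})\big)\rho_r(\eta_j)^2\,d\eta
=c\,\ell^{m\theta}\sum_e\prod_{j=1}^mh_{e_j}(\eta_j)\,d\eta,
\end{equation}
where $h_i=r^{(i-2)\theta}w^i\rho_r^2$. The sum is over the $2^{m-1}$ monomials $\prod_jw(\eta_j)^{e_j}$ obtained by expanding the product; they satisfy $e_j\in\{0,1,2\}$ and $\sum_je_j=m$. By scaling and the choice of $\lambda$,
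\begin{gather*}
\int h_0=\int\rho_1^2<\infty,\qquad\int h_2\le\int w(y)^2|y|^{-d-\beta}\,dy<\infty,\\
\int h_1\le r^{\theta-H\lambda}\int|y|^\lambda\rho_1(y)^2\,dy=c\,r^{-H(\lambda-\beta/2)}.
\end{gather*}
(The second bound also shows that $D<\infty$.) Since $h_1=\sqrt{h_0h_2}$, all three integrals are bounded uniformly in $r>0$. This proves the bound in (i). Moreover, every term of \eqref{expand} in which some $e_j$ equals $1$ has integral tending to $0$ as $n\to\infty$.

Consider a term in which no exponent equals $1$. As $w(\eta_1)$ occurs only in the first bracket, this bracket must contribute $w(\eta_2)$, and then so must the second. For the same reason the third and fourth brackets both contribute $w(\eta_4)$, and so on. If $m$ is odd, the last bracket would have to contribute $w(\eta_{m+1})=0$. So there is no such term, and (i) is proved. If $m=2p$, the only such term is $e=(0,2,\dots,0,2)$. In the variables \eqref{cv} it is at most $\Theta\,dx\,dy$, where
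\[
\Theta(x,y)=c\prod_{k=1}^p\rho_\ell(x_k)^2\,w(y_k)^2|y_k|^{-d-\beta}.
\]
This proves (ii).
\end{proof}

\subsection{Pointwise limit of the kernels}

Let $m=2p$. We call $\sigma$ \emph{paired} if there is a permutation $\tau$ of $\{1,\dots,p\}$ such that
\[
\{\sigma(2k-1),\sigma(2k)\}=\{2\tau(k)-1,2\tau(k)\},\qquad1\le k\le p .
\]
Each $\tau$ corresponds to exactly $2^p$ paired permutations. Let $\widetilde\Phi=\sum_\tau\widetilde\Phi^\tau$ and $\widetilde\Psi$ be the kernels $\Phi_1$ and $\Psi_1$ built from the $p$ rectangles $E_{2k-1}\cap E_{2k}$, with the same $Y$ and $Y'$. Put $z_k=x_k-x_{k+1}$ and
\[
q(y_k)=\int_0^\infty e^{-\frac{\alpha_2}2|y_k|^2s^{2H}}ds=\Big(\frac2{\alpha_2}\Big)^{\frac1{2H}}\Gamma\Big(\frac{2H+1}{2H}\Big)|y_k|^{-\frac1H}.
\]
With this notation $D=4(2\pi)^{-d}\int_{\R^d}|\widehat f|^2q^2$.

\begin{lemma}\label{limit}
For almost every $(x,y)$,
\[
\lim_{n\to\infty}n^{-p}\,\Phi_n^\sigma(\xi^n(x,y))=
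\begin{cases}
\widetilde\Phi^\tau(z)\prod_{k=1}^pq(y_k)&\text{if $\sigma$ is paired},\\
0&\text{otherwise}.
\end{cases}
\]
Consequently, $n^{-p}\,\Psi_n(\xi^n(x,y))\to2^p\,\widetilde\Psi(z)\prod_{k=1}^pq(y_k)$.
\end{lemma}

\begin{proof}
Discarding a null set, we assume that no nontrivial combination of $y_1,\dots,y_p$ with coefficients in $\{-1,0,1\}$ vanishes. Since $\xi^n\to(-y_1,y_1,\dots,-y_p,y_p)$, the sum $\eta^\sigma_j$ has a nonzero limit unless $\{\sigma(j),\dots,\sigma(m)\}$ is a union of pairs $\{2k-1,2k\}$. This exception can occur only for odd $j$, and it occurs for all $p$ odd values of $j$ only if $\sigma$ is paired. So if $\sigma$ is not paired, at most $p-1$ factors in \eqref{ker} are unbounded, and $\Phi_n^\sigma(\xi^n)=O(n^{p-1})$.

Now let $\sigma$ be paired. Substitute $u_{2k-1}=t_k$ and $u_{2k}=t_k\pm s_k/n$, where $s_k>0$ and the sign is the one imposed by $\sigma$. Then $n^{-p}\Phi_n^\sigma(\xi^n)$ is the integral of $\varphi_n(u,\xi^n)\,dt\,ds$ over a set whose indicator converges almost everywhere to that of
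\[
\big\{t_{\tau(1)}<\dots<t_{\tau(p)},\ \ t_k\in A_{2k-1}\cap A_{2k}\text{ and }s_k>0\text{ for all }k\big\}.
\]
The variable $t$ stays in a bounded set. Since $\eta^\sigma_{2k}\to\pm y_{\tau(k)}$, the bound \eqref{gauss} shows that for large $n$ the integrand is at most $c\exp(-\frac{\kappa_m}8\sum_k|y_k|^2s_k^{2H})$. Finally,
\[
Y(X)+n^H\sum_{j=1}^m\xi^n_j\cdot X_{u_j}=Y(X)+\sum_{k=1}^pz_k\cdot X_{t_k}+\sum_{k=1}^p\xi^n_{2k}\cdot n^H(X_{t_k\pm s_k/n}-X_{t_k}).
\]
When the $t_k$ are positive and distinct, Lemma \ref{incr} shows that the variance of this sum tends to
\[
\Var\Big(Y(X)+\sum_{k=1}^pz_k\cdot X_{t_k}\Big)+\alpha_2\sum_{k=1}^p|y_k|^2s_k^{2H}.
\]
Dominated convergence gives the stated limit. The last assertion follows by applying it to $\Psi_n^\sigma$ and summing over $\sigma$.
\end{proof}

\subsection{Convergence of moments}

\begin{proposition}\label{wick}
For all rectangles $E_1,\dots,E_m$ and every test variable $G$,
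\[
\lim_{n\to\infty}\E\Big[G\prod_{j=1}^mF_n(E_j)\Big]=\E\Big[G\sum_P\prod_{\{i,j\}\in P}D\,I(E_i\cap E_j)\Big],
\]
where $P$ runs over the partitions of $\{1,\dots,m\}$ into pairs. For odd $m$ the sum is $0$.
\end{proposition}

\begin{proof}
By \eqref{momF} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\Big|\E\Big[G\prod_{j=1}^mF_n(E_j)\Big]\Big|\le\Big(\int\Phi_n^2\,d\nu_n\Big)^{1/2}\Big(\int\Psi_n^2\,d\nu_n\Big)^{1/2}.
\end{equation}
So Lemma \ref{L2}(i) settles the case of odd $m$. Let $m=2p$, and write the right-hand side of \eqref{momF} as $\sum_\sigma T_n^\sigma$, where $T_n^\sigma$ has $\Phi_n^\sigma$ in place of $\Phi_n$.

\smallskip\noindent
\textbf{Step 1.} We find the limit of $T_n^{\id}$. By \eqref{cv},
\[
T_n^{\id}=\frac1{(2\pi)^{md}}\int R_n\,dx\,dy,\qquad R_n=n^{-2p}\,\Phi_n^{\id}(\xi^n)\,\Psi_n(\xi^n)\prod_{j=1}^m\widehat f(\xi_j^n).
\]
The function $\widehat f$ is continuous and $\widehat f(-y_k)\widehat f(y_k)=|\widehat f(y_k)|^2$. Hence, by Lemma \ref{limit},
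\[
R_n\longrightarrow2^p\,\widetilde\Phi^{\id}(z)\,\widetilde\Psi(z)\prod_{k=1}^p|\widehat f(y_k)|^2q(y_k)^2\quad\text{almost everywhere}.
\]
For any Borel set $S$, the Cauchy--Schwarz inequality and both parts of Lemma \ref{L2} give
\[
\int_S|R_n|\,dx\,dy=\int_{\xi^n(S)}\Phi_n^{\id}\Psi_n\,d\nu_n\le C\Big(\int_S\Theta\,dx\,dy+\varepsilon_n\Big)^{1/2},
\]
with $C$ independent of $n$ and $S$. Thus the sequence $R_n/\Theta$ is uniformly integrable for the finite measure $\Theta\,dx\,dy$. By Vitali's theorem we may pass to the limit under the integral. Since $dx=dz$, we obtain
\begin{equation}\label{Tid}
\lim_{n\to\infty}T_n^{\id}=\Big(\frac D2\Big)^p\frac1{(2\pi)^{pd}}\int_{\R^{pd}}\widetilde\Phi^{\id}(z)\,\widetilde\Psi(z)\,dz .
\end{equation}

\smallskip\noindent
\textbf{Step 2.} We sum over $\sigma$. Renaming the variables shows that $T_n^\sigma$ is the quantity $T_n^{\id}$ for the list $E_{\sigma(1)},\dots,E_{\sigma(m)}$. So for paired $\sigma$, the limit of $T_n^\sigma$ is given by \eqref{Tid} with $\widetilde\Phi^\tau$ in place of $\widetilde\Phi^{\id}$. Each $\tau$ occurs $2^p$ times, and \eqref{momI} yields
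\[
\lim_{n\to\infty}\sum_{\sigma\text{ paired}}T_n^\sigma=\frac{D^p}{(2\pi)^{pd}}\int_{\R^{pd}}\widetilde\Phi\,\widetilde\Psi\,dz=\E\Big[G\prod_{k=1}^pD\,I(E_{2k-1}\cap E_{2k})\Big].
\]
Every $\sigma$ determines a partition $P=\{\{\sigma(2k-1),\sigma(2k)\}:1\le k\le p\}$. We have just summed over those $\sigma$ for which $P=\{\{1,2\},\dots,\{m-1,m\}\}$. Any other $P$ reduces to this one by renumbering the rectangles, and summing over $P$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

It remains to check tightness and to identify the limit points.

\begin{proposition}\label{tight}
The sequence $(F_n)$ is tight in $C([0,\infty)^2)$.
\end{proposition}

\begin{proof}
Let $m$ be even and let $E$ be a rectangle of area $|E|$. By \eqref{cs} with $Y=Y'=0$ and Lemma \ref{L2}(i),
\begin{equation}\label{mb}
\E[F_n(E)^m]\le c\,|E|^{m\theta/2}.
\end{equation}
For $s,t\in[0,T]^2$, the difference $F_n(t)-F_n(s)$ is a sum of two terms $\pm F_n(E)$ with $|E|\le T|t-s|$. Hence $\E|F_n(t)-F_n(s)|^m\le c\,(T|t-s|)^{m\theta/2}$. Since $F_n(0,0)=0$, Kolmogorov's tightness criterion applies on $[0,T]^2$ as soon as $m\theta/2>2$.
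\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{tight}, the triples $(X^{(1)},X^{(2)},F_n)$ are tight. Let $(X^{(1)},X^{(2)},F)$ be their limit in law along a subsequence, and let $\mathcal G$ be the $\sigma$-field generated by its first two components. Both $G$ and $I(E)$ are measurable functions of these components, and $G$ is bounded and continuous. By \eqref{mb}, moments pass to the limit. So Proposition \ref{wick} gives, for all $t^1,\dots,t^m\in[0,\infty)^2$,
\[
\E\Big[G\prod_{j=1}^mF(t^j)\Big]=\E\Big[G\sum_P\prod_{\{i,j\}\in P}D\,I(t^i\wedge t^j)\Big],
\]
where the minimum is taken coordinatewise.

An integrable $\mathcal G$-measurable variable which is orthogonal to every $G$ must vanish. Indeed, by uniqueness of Fourier transforms, its conditional expectation given any finite set of values of the two paths is zero. Therefore
\[
\E\Big[\prod_{j=1}^mF(t^j)\,\Big|\,\mathcal G\Big]=\sum_P\prod_{\{i,j\}\in P}D\,I(t^i\wedge t^j)\quad\text{a.s.}
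\]
Outside a single null set, these identities hold under a regular conditional law of $F$ given $\mathcal G$, for all $m$ and all points with rational coordinates. By Wick's formula, the right-hand sides are the mixed moments of a centered Gaussian family, and a Gaussian law is determined by its moments. As $F$ is continuous, it is therefore a centered Gaussian field given $\mathcal G$. Its conditional covariance is $D\,I(s\wedge t)$, by the case $m=2$.

Thus every limit point has the law of $(X^{(1)},X^{(2)},\sqrt D\,\Lambda)$. It follows that $F_n$ converges in law to $\sqrt D\,\Lambda$, even jointly with $X^{(1)}$ and $X^{(2)}$.
\end{proof}

\end{document}
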